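\documentclass[12pt,british]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\usepackage{enumerate,url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\St}[1][2k]{\mathbb{S}^{#1}}
\newcommand{\rp}[1][2k]{\mathbb{R}P^{#1}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ab}{Ab}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{statement}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheoremstyle{aside}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{aside}
\newtheorem*{defns}{Definitions}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{The fixed point property for $n$-valued maps and the case of projective spaces~--~an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
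\noindent Gon\c{c}alves and Guaschi showed that every $n$-valued map of an even-dimensional real projective space has at least $n$ fixed points, using braid groups in dimension two and coincidence theory with twisted coefficients in higher dimensions. We deduce this theorem from the hairy ball theorem, in all even dimensions at once, by means of a reflection. The same device applies to even-dimensional spheres. We also answer a question of these authors by showing that $n$-valued maps of $\rp[m]$ are split for all $m\geq 2$, and we obtain their fixed point free $2$-valued maps of the torus, under weaker hypotheses, from explicit formul\ae.
\end{abstract}

\section{Introduction}\label{sec:intro}

The topological fixed point theory of $n$-valued maps goes back to Schirmer~\cite{Sch0,Sch1}, and an account of its foundations is given in~\cite{BG}. One of its basic problems is to extend the classical fixed point theorems to such maps. We begin with the terminology. Single-valued maps are always continuous, and two of them are \emph{coincidence free} if they agree at no point.

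\begin{defns}
Let $X$ and $Y$ be topological spaces, and let $n\geq 1$.
\begin{enumerate}[(a)]
\item An \emph{$n$-valued map} $\phi\colon X\multimap Y$ is a family of $n$-element subsets $\phi(x)$ of $Y$, indexed by $x\in X$, such that the sets $\{x \mid \phi(x)\subset V\}$ and $\{x\mid \phi(x)\cap V\neq\varnothing\}$ are open in $X$ whenever $V$ is open in $Y$.
\item We call $\phi$ \emph{split}, and write $\phi=\{f_1,\ldots,f_n\}$, if the points of $\phi(x)$ can be listed as $f_1(x),\ldots,f_n(x)$ for some maps $f_i\colon X\to Y$.
\item When $X=Y$, we call $\phi$ an $n$-valued map \emph{of} $X$. Its \emph{fixed points} are the elements of $\Fix(\phi)=\{x\mid x\in\phi(x)\}$. If $\Fix(\phi)\neq\varnothing$ for all such $\phi$, then $X$ has the \emph{fixed point property for $n$-valued maps}.
\end{enumerate}
\end{defns}

Our main purpose is to give a short proof of the following theorem, which is the principal result of Gon\c{c}alves and Guaschi on this property.

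\begin{thm}[{\cite[Theorem~3]{GG1}}]\label{th:main}
For all $k,n\geq 1$, every $n$-valued map of $\rp$ has at least $n$ fixed points. In particular, $\rp$ has the fixed point property for $n$-valued maps.
\end{thm}

The proof in~\cite{GG1} first identifies $n$-valued maps with maps into a configuration space, and then divides into two parts. For $k=1$, it rests on the fact that the full twist is the only element of order $2$ in the braid group $B_n(\rp[2])$. For $k>1$, split and non-split maps are treated separately, the latter by Lefschetz coincidence theory for maps into a non-orientable manifold, with coefficients twisted by the orientation. The Lefschetz theory of $n$-valued maps~\cite{Br,Cr} gives another route to the existence of one fixed point, but a non-zero Lefschetz number does not by itself guarantee more than one. Lower bounds are provided by the Nielsen number, which is computed for $\rp[2]$ in~\cite{GG2} using the same braid-theoretic fact, and is expressed for closed manifolds in terms of Nielsen coincidence numbers in~\cite{GMV}.

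The proof given here uses only elementary covering space theory and the hairy ball theorem, and it is the same for all $k$. An $n$-valued map of $\rp$ gives rise to $2n$ self-maps $\pm g_1,\ldots,\pm g_n$ of the sphere $\St$. This step is known: these maps are the \emph{lift-factors} of Brown, Deconinck, Dekimpe and Staecker~\cite{BDDS}, who also describe an equivalent construction of Dugardein. What we add is the observation that if $n\geq 2$, \emph{each} of the $2n$ maps has a fixed point. Indeed, if $g_1$ had none, then the reflection exchanging $g_1(x)$ and $x$ would carry $g_2(x)$ to a vector that is never parallel to $x$, which the hairy ball theorem forbids. The resulting $2n$ points of the sphere cover at least $n$ fixed points in $\rp$.

The same lemmas yield the other results of~\cite{GG1} on the fixed point property, namely Theorem~1 and Proposition~2 of that paper, with a sharper conclusion for spheres.

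\begin{prop}\label{prop:others}
Let $k,n\geq 1$.
\begin{enumerate}[(a)]
\item Let $X$ be a simply-connected, locally path-connected Hausdorff space all of whose self-maps have a fixed point, such as a closed disc or $\C P^{2k}$. Then every $n$-valued map of $X$ has at least $n$ fixed points.
\item Every $2$-valued map of $\St$ has a fixed point. If $n\geq 3$, every $n$-valued map of $\St$ has at least $n$ fixed points.
\end{enumerate}
\end{prop}

Part~(a) is an immediate consequence of splitting, as it is in~\cite{GG1}. Local path-connectedness is not mentioned in the statement there, but it is a hypothesis of~\cite[Lemma~12]{GG1}, on which the proof depends.

At the end of~\cite[Section~3]{GG1}, the existence of non-split $n$-valued maps of $\rp$ is left open for $k>1$. The next result, which is not needed for Theorem~\ref{th:main}, shows that there are none.

\begin{prop}\label{prop:split}
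For all $m\geq 2$ and $n\geq 1$, every $n$-valued map of $\rp[m]$ is split.
\end{prop}

Finally, we consider the torus $\T=\R^2/\Z^2$, where braid computations may also be avoided. Let $F_2(\T)$ be the space of ordered pairs of distinct points of $\T$. The standard homeomorphism
\begin{equation}\label{eq:product}
F_2(\T)\longrightarrow (\T\setminus\{0\})\times\T,\qquad (z_1,z_2)\longmapsto (z_1-z_2,z_2),
\end{equation}
identifies $\pi_1(F_2(\T))$ with $\mathbb{F}_2\times\Z^2$, where $\mathbb{F}_2=\pi_1(\T\setminus\{0\})$ is free of rank two. This is the decomposition used in~\cite{GG1}: in both cases, the first factor is the kernel of the homomorphism induced by $(z_1,z_2)\mapsto z_2$, and the second is the centre, identified with $\pi_1(\T)$ by that homomorphism. The inclusion of $\T\setminus\{0\}$ in $\T$ induces the Abelianisation $\Ab\colon\mathbb{F}_2\to\Z^2$. Let $(e_1,e_2)$ be the standard basis of $\pi_1(\T)=\Z^2$. We are interested in the split $2$-valued maps $\{f_1,f_2\}$ of $\T$ for which $(f_1,f_2)\colon\T\to F_2(\T)$ induces the homomorphism
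\begin{equation}\label{eq:type}
e_1\longmapsto (w^r,(a,b)),\qquad e_2\longmapsto (w^s,(c,d)),
\end{equation}
where $w\in\mathbb{F}_2$. A change of basepoint merely conjugates $w$.

\begin{thm}\label{th:torus}
Let $a,b,c,d,r,s\in\Z$.
\begin{enumerate}[(a)]
\item Suppose that $(r,s)\neq(0,0)$ and $s(a-1,b)=r(c,d-1)$, and let $w\in\mathbb{F}_2$. Then every split $2$-valued map of $\T$ satisfying~\eqref{eq:type} may be deformed, through $2$-valued maps, to one without fixed points.
\item Suppose that $(a-1,b)$, $(c,d-1)$ and $\omega\in\Z^2$ lie in a cyclic subgroup of $\Z^2$. Then there is a fixed point free split $2$-valued map of $\T$ that satisfies~\eqref{eq:type} for some $w\in\mathbb{F}_2$ with $\Ab(w)=\omega$.
\end{enumerate}
\end{thm}

Part~(a) is~\cite[Theorem~6]{GG1}. Part~(b) extends~\cite[Theorem~7]{GG1}, where the subgroup must have a generator with a coordinate equal to $0$ or $1$, and whose proof requires a presentation of the $2$-string pure braid group of the punctured torus. We neither use nor reprove the braid group criterion~\cite[Theorem~4]{GG1}.

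The paper has three further sections. Section~\ref{sec:gen} contains three short lemmas and the proof of Proposition~\ref{prop:others}. In Section~\ref{sec:proj}, we deduce Theorem~\ref{th:main} from these lemmas and prove Proposition~\ref{prop:split}. Section~\ref{sec:torus}, which is independent of the rest, is devoted to Theorem~\ref{th:torus}.

\section{Generalities and the case of simply-connected spaces}\label{sec:gen}

In Section~\ref{sec:splitting}, we show that $n$-valued maps split over simply-connected spaces. In Section~\ref{sec:sphere}, we turn to the sphere and give the reflection argument.

\subsection{The splitting of $n$-valued maps}\label{sec:splitting}

The following lemma goes back to Banach and Mazur~\cite{BM}, see also~\cite{BG,Sch0}. We include the usual covering space proof.

\begin{lem}\label{lem:split}
If $X$ is simply connected and locally path-connected, and $Y$ is Hausdorff, then every $n$-valued map $\phi\colon X\multimap Y$ is split.
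\end{lem}

\begin{proof}
Let $\Gamma=\{(x,y)\in X\times Y\mid y\in\phi(x)\}$. Given $x_0\in X$, choose disjoint open neighbourhoods $V_1,\ldots,V_n$ of the $n$ points of $\phi(x_0)$. The points $x$ for which $\phi(x)$ meets every $V_i$ form an open neighbourhood $U$ of $x_0$. For $x\in U$, the set $\phi(x)$ consists of exactly one point $s_i(x)$ in each $V_i$. Each $s_i$ is continuous, since $s_i^{-1}(W)=\{x\in U\mid \phi(x)\cap W\neq\varnothing\}$ for all open $W\subset V_i$. So the part of $\Gamma$ over $U$ is the disjoint union of the graphs of the $s_i$, which are the open subsets $\Gamma\cap(U\times V_i)$ of $\Gamma$. Hence $\Gamma\to X$ is an $n$-sheeted covering. By the hypotheses on $X$, this covering is trivial, and its sheets are the graphs of maps $f_1,\ldots,f_n$ that split $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:others}(a)]
By Lemma~\ref{lem:split}, an $n$-valued map of $X$ has the form $\{f_1,\ldots,f_n\}$. Each $f_i$ has a fixed point, and these points are distinct because the $f_i$ are pairwise coincidence free.
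\end{proof}

\subsection{Maps of the sphere $\St$}\label{sec:sphere}

We regard $\St$ as the unit sphere of $\R^{2k+1}$. The hairy ball theorem of Poincar\'e and Brouwer (see~\cite[Theorem~2.28]{Ha}) will be used in the following form.

\begin{lem}\label{lem:hairy}
For every map $f\colon\St\to\St$, there exists $x\in\St$ such that $f(x)=\pm x$.
\end{lem}

\begin{proof}
Otherwise, the shortest arcs from $x$ to $f(x)$ and from $f(x)$ to $-x$ would provide a homotopy from the identity, of degree $1$, to the antipodal map, of degree $-1$.
\end{proof}

The next lemma is the heart of the proof of Theorem~\ref{th:main}.

\begin{lem}\label{lem:reflect}
Let $g,h\colon\St\to\St$ be maps such that $h(x)\neq\pm g(x)$ for all $x\in\St$. Then $g$ has a fixed point.
\end{lem}

\begin{proof}
Suppose not. Then $v(x)=g(x)-x$ never vanishes, so the reflection
\begin{equation}\label{eq:reflect}
R_x(y)=y-2\,\frac{\langle y,v(x)\rangle}{\langle v(x),v(x)\rangle}\,v(x)
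\end{equation}
depends continuously on $x$. It is a linear isometry that sends $g(x)$ to $x$, and hence $-g(x)$ to $-x$. The self-map $f(x)=R_x(h(x))$ of $\St$ therefore satisfies $f(x)\neq\pm x$ for all $x$, contrary to Lemma~\ref{lem:hairy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:others}(b)]
By Lemma~\ref{lem:split}, an $n$-valued map of $\St$ has the form $\{f_1,\ldots,f_n\}$. First let $n=2$. Stereographic projection from $x$, given by
\[
\sigma_x(y)=\frac{y-\langle y,x\rangle x}{1-\langle y,x\rangle},
\]
maps $\St\setminus\{x\}$ injectively into $x^{\perp}$. If neither $f_1$ nor $f_2$ had a fixed point, then $\sigma_x(f_1(x))-\sigma_x(f_2(x))$ would be a non-zero vector orthogonal to $x$ and continuous in $x$. Its normalisation would contradict Lemma~\ref{lem:hairy}.

Now let $n\geq 3$, and suppose that one of the maps, $f_1$ say, has no fixed point. Define $R_x$ by~\eqref{eq:reflect} with $g=f_1$. The points $x=R_x(f_1(x))$, $R_x(f_2(x))$ and $R_x(f_3(x))$ are distinct for all $x$, which is impossible by the previous paragraph. So each $f_i$ has a fixed point, and these $n$ points are distinct.
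\end{proof}

\section{$n$-valued maps of real projective spaces}\label{sec:proj}

Let $m\geq 2$, let $p\colon\St[m]\to\rp[m]$ be the double covering, and let $\phi$ be an $n$-valued map of $\rp[m]$. Since $\St[m]$ is simply connected, the $n$-valued map $\phi\circ p$ splits by Lemma~\ref{lem:split}, and each of its $n$ constituent maps lifts through $p$. Thus there are maps $g_1,\ldots,g_n\colon\St[m]\to\St[m]$ such that
\begin{equation}\label{eq:lifts}
\phi(p(x))=\{p(g_1(x)),\ldots,p(g_n(x))\}\quad\text{for all $x\in\St[m]$.}
\end{equation}
As this set has $n$ elements, the $2n$ vectors $\pm g_1(x),\ldots,\pm g_n(x)$ are distinct for every $x$.

\subsection{The fixed point property of $\rp$}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $m=2k$. By~\eqref{eq:lifts}, $p(x)$ is a fixed point of $\phi$ if and only if $x$ is a fixed point of one of the maps $\pm g_1,\ldots,\pm g_n$. If $n=1$, such a point exists by Lemma~\ref{lem:hairy}. If $n\geq 2$, then Lemma~\ref{lem:reflect}, applied to $g=\pm g_i$ and $h=g_j$ for some $j\neq i$, shows that each of these $2n$ maps has a fixed point. No two of the maps agree anywhere, so $p^{-1}(\Fix(\phi))$ contains at least $2n$ points. Hence $\Fix(\phi)$ contains at least $n$ points.
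\end{proof}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item The bound is sharp, since a constant $n$-valued map has exactly $n$ fixed points.
\item It matters that both signs are used. The argument for non-split maps in~\cite[Section~3.2]{GG1} produces one coincidence of $p$ with each map $p\circ g_i$. This gives $n$ distinct points of $\St$, but some of them might be antipodal, and so have the same image in $\rp$. Finding $2n$ points removes this difficulty.
\end{enumerate}
\end{rems}

\subsection{The non-existence of non-split maps}

The link between non-split maps and the Borsuk--Ulam property is known, see~\cite{GMV} and the references given there. We shall use Borsuk's theorem that a self-map $f$ of $\St[m]$ satisfying $f(-x)=-f(x)$ for all $x$ has odd degree~\cite[Proposition~2B.6]{Ha}. On the other hand, a self-map satisfying $f(-x)=f(x)$ for all $x$ has even degree, because it factors through $p$, which induces zero on $H_m(\,\cdot\,;\Z_2)$.

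\begin{proof}[Proof of Proposition~\ref{prop:split}]
Fix $i\in\{1,\ldots,n\}$. By~\eqref{eq:lifts}, the $n$ closed sets
\[
A_j=\{x\in\St[m]\mid p(g_i(-x))=p(g_j(x))\},\qquad j=1,\ldots,n,
\]
are disjoint and cover $\St[m]$. By connectedness, $A_j=\St[m]$ for some $j$. If $j\neq i$, then $g_i(x)$ and $g_i(-x)$ are linearly independent for all $x$, and
\[
H_t(x)=\frac{g_i(x)+t\,g_i(-x)}{\lVert g_i(x)+t\,g_i(-x)\rVert},\qquad -1\leq t\leq 1,
\]
is a homotopy from the odd map $H_{-1}$ to the even map $H_1$. This is impossible, since their degrees have different parities. So $j=i$, and $p\circ g_i$ descends to a self-map $f_i$ of $\rp[m]$. By~\eqref{eq:lifts}, $\phi=\{f_1,\ldots,f_n\}$.
\end{proof}

\section{Fixed point free split $2$-valued maps of the $2$-torus}\label{sec:torus}

In this section, we prove Theorem~\ref{th:torus} by writing down the required maps. As in~\cite[Section~5.3]{GG1}, we subtract the identity. Suppose that $g_1,g_2\colon\T\to\T$ are maps such that none of $g_1$, $g_2$ and $g_1-g_2$ takes the value $0$, and set $f_i(x)=x+g_i(x)$. Then $\{f_1,f_2\}$ is a fixed point free $2$-valued map. Since $f_1-f_2=g_1-g_2$, it follows from~\eqref{eq:product} that $(f_1,f_2)$ induces the homomorphism~\eqref{eq:type} provided that $(g_1,g_2)$ induces
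\begin{equation}\label{eq:shifted}
e_1\longmapsto (w^r,(a-1,b)),\qquad e_2\longmapsto (w^s,(c,d-1)).
\end{equation}
In part~(a), we keep the idea of~\cite{GG1} of factoring through a cyclic group. The maps in part~(b) are affine; for the general theory of affine $n$-valued maps, see~\cite{DD}.

\begin{proof}[Proof of Theorem~\ref{th:torus}]
We write $x=(x_1,x_2)$, where $x_1,x_2\in\R/\Z$.
\begin{enumerate}[(a)]
\item Let $(r,s)=\ell(r',s')$, where $r'$ and $s'$ are coprime, and choose $\alpha,\beta\in\Z$ with $\alpha r'+\beta s'=1$. Since $s'(a-1,b)=r'(c,d-1)$, the vector $\xi=\alpha(a-1,b)+\beta(c,d-1)$ satisfies $r'\xi=(a-1,b)$ and $s'\xi=(c,d-1)$. Represent $(w^{\ell},\xi)$ by a smooth loop $(\gamma_1,\gamma_2)\colon\R/\Z\to F_2(\T)$. Two smooth curves cannot cover $\T$, so after translating both by the same element, which preserves the free homotopy class of the loop, we may assume that they avoid $0$. Set
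\[
g_i(x)=\gamma_i(r'x_1+s'x_2),\qquad i=1,2.
\]
Then $g_1$, $g_2$ and $g_1-g_2$ avoid $0$, and $(g_1,g_2)$ induces~\eqref{eq:shifted}. So $(f_1,f_2)$ and the given map induce the same homomorphism, up to conjugacy. By~\eqref{eq:product}, the space $F_2(\T)$ is aspherical, and maps from a connected CW-complex to an aspherical space that induce conjugate homomorphisms are homotopic (see~\cite[Proposition~1B.9]{Ha}). This gives the required deformation.

\item Write $(a-1,b)=\lambda_1\xi$, $(c,d-1)=\lambda_2\xi$ and $\omega=\lambda_3\xi$, where the $\lambda_i$ are integers and $\xi\in\Z^2\setminus\{0\}$. The image $C$ of $\R\xi$ in $\T$ is a circle subgroup, and $\T/C$ is a circle. Choose $\eta\in\T$ whose class in $\T/C$ has order $3$, and let $w\in\mathbb{F}_2$ be the class of the loop $\gamma(t)=\eta+t\omega$, where $t\in\R/\Z$. This loop lies in $\eta+C\subset\T\setminus\{0\}$, and $\Ab(w)=\omega$. Set
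\[
g_2(x)=\eta+(\lambda_1x_1+\lambda_2x_2)\,\xi,\qquad g_1(x)=g_2(x)+\gamma(rx_1+sx_2).
\]
The maps $g_2$ and $g_1-g_2$ take their values in $\eta+C$, and $g_1$ takes its values in $2\eta+C$. Neither coset contains $0$. Moreover, $g_1-g_2$ sends $e_1$ and $e_2$ to $w^r$ and $w^s$, while $g_2$ sends them to $\lambda_1\xi$ and $\lambda_2\xi$. Thus $(g_1,g_2)$ induces~\eqref{eq:shifted}, and $\{f_1,f_2\}$ has the stated properties.\qedhere
\end{enumerate}
\end{proof}

\end{document}
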